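\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title{Weak analytic hyperbolicity of complements of generic surfaces of degree at least 36 in projective 3-space}
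\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that entire curves in the complement of a surface of degree $d\geq 36$ in $\PP^3$ are algebraically degenerate, for all surfaces in a nonempty Zariski open set. Rousseau had proved this for $d\geq 586$. The result follows from a second main theorem with truncation at level one. It implies that the complement of a very general surface of degree $d\geq 36$ is Kobayashi hyperbolic.
\end{abstract}

\section{Introduction}

A complex manifold which is hyperbolic in the sense of Kobayashi contains no entire curve, that is, it receives no nonconstant holomorphic map from $\C$. For an algebraic variety, a weaker property is that every entire curve is algebraically degenerate, meaning that its image is not Zariski dense. For complements of projective hypersurfaces these two properties are predicted by Kobayashi's conjecture \cite{Ko} and by the logarithmic Green--Griffiths conjecture.

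\begin{conjecture}\label{c1}
If $X\subset\PP^n$ is a general hypersurface of degree $d\geq 2n+1$, then $\PP^n\setminus X$ is hyperbolic.
\end{conjecture}

\begin{conjecture}\label{c2}
If $X\subset\PP^n$ is a smooth hypersurface of degree $d\geq n+2$, then all entire curves in $\PP^n\setminus X$ are algebraically degenerate.
\end{conjecture}

Here \emph{general} refers to a nonempty Zariski open set of equations, and \emph{very general} to a countable intersection of such sets.

For $n=2$ both conjectures were recently settled by Guo, Hou and Xie \cite{GHX2}. In any dimension and for general $X$, Darondeau \cite{Da} proved degeneracy for $d\geq(5n)^2n^n$. In large degree, Huynh, Vu and Xie \cite{HVX} obtained a truncated second main theorem, and Brotbek and Deng \cite{BD} obtained hyperbolicity. Guo, Hou and Xie have also reached the bound $2n+1$ for \emph{almost every} $X$ (see \cite{GHX1} for large $n$, and the account in the introduction of \cite{GHX3} for all $n$). As they point out, this does not give the statement for very general $X$. For general surfaces in $\PP^3$, the lowest bound that we know in the literature is still the following one.

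\bigskip
\noindent\textbf{Theorem (Rousseau \cite{Ro}).} \textit{If $X\subset\PP^3$ is a general surface of degree $d\geq586$, then all entire curves in $\PP^3\setminus X$ are algebraically degenerate.}
\bigskip

We lower the degree to $36$, and we allow the curve to meet $X$. Let $T_f(r)$ be the Nevanlinna characteristic of $f$ with respect to $\cO(1)$, and let $N^{[1]}_f(r,X)$ be the counting function of $f^{-1}(X)$ without multiplicities.

\begin{theorem}\label{main}
Let $X\subset\PP^3$ be a general surface of degree $d\geq36$. Every Zariski dense entire curve $f:\C\to\PP^3$ satisfies
\[
\frac{7d-248}{432}\,T_f(r)\leq N^{[1]}_f(r,X)+o(T_f(r))
\]
outside a set of radii of finite measure. In particular, all entire curves in $\PP^3\setminus X$ are algebraically degenerate.
\end{theorem}

\begin{corollary}\label{cor}
If $X\subset\PP^3$ is a very general surface of degree $d\geq36$, then $\PP^3\setminus X$ is hyperbolic and hyperbolically embedded in $\PP^3$.
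\end{corollary}

The corollary uses the main theorem of the preprint \cite{GHX2}, whereas Theorem \ref{main} does not. We do not reach the degrees $7$ and $5$ predicted by Conjectures \ref{c1} and \ref{c2}.

Like \cite{Pa} and \cite{Ro}, we follow Siu's strategy \cite{Siu}, which goes back to work of Clemens, Ein and Voisin: a jet differential is differentiated in directions which move the equation of $X$. We change both of its ingredients.

First, the vector fields are constructed only along the given curve. We measure their poles by slopes with respect to the Nevanlinna class of the curve, in the sense of McQuillan \cite{McQ}. Related notions of height and degree appear in \cite{GHX1,GHX3}. Zariski density enters through auxiliary forms osculating the curve, somewhat as in the Siegel--Shidlovsky method. With jets of order $36$, one differentiation then costs a twist by $\cO(4)$, apart from an extra cost whose total is bounded in terms of the weight. In \cite{Ro} the cost is $\cO(12)$ with jets of order $3$.

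Second, we choose the jet differential after the curve, so that its multiplicity along the curve is less than one eleventh of its weight. The count which makes this possible is a probabilistic Morse inequality, in the spirit of Demailly \cite{De}. It reduces to a few explicit moments of a random $3\times3$ matrix.

\section{Logarithmic jet bundles}

Let $V_c$ be the space of forms of degree $c$ in $Z_0,\dots,Z_3$, and put $N_c=\dim V_c=\binom{c+3}{3}$. Fix $F\in V_d$ defining a smooth surface $X$, and put $\Omega=\Omega_{\PP^3}(\log X)$. We refer to \cite{DL} for logarithmic jets and to \cite{NW} for Nevanlinna theory.

A local frame $\omega_1,\omega_2,\omega_3$ of $\Omega$ gives coordinates
\[
\eta_{ij}=(\omega_i(\varphi'))^{(j-1)}(0),\qquad 1\leq i\leq3,\quad 1\leq j\leq k,
\]
on the logarithmic $k$-jets of germs of curves $\varphi$. The variable $\eta_{ij}$ has \emph{weight} $j$ and \emph{degree} $1$. The polynomials of weight $m$ form the Green--Griffiths bundle $E_{k,m}$. No invariance under reparametrization is required. The polynomials whose monomials all have degree at least $q$ form a subbundle, and the graded bundle of this filtration is
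\begin{equation}\label{gr}
\bigoplus_{l_1+2l_2+\dots+kl_k=m}S^{l_1}\Omega\otimes\dots\otimes S^{l_k}\Omega .
\end{equation}
The \emph{initial form} of a nonzero section of $E_{k,m}(-\delta)$ is its part of lowest degree. It is a section of the bundle (\ref{gr}) twisted by $\cO(-\delta)$.

A section $P$ of $\bigoplus_{m'\leq m}E_{k,m'}(-\delta)$ is called \emph{deformable} if it extends to an algebraic family of such sections, parametrized by the equations $\tilde F$ in an affine neighborhood of $F$. If $P$ is deformable, then so is $\varphi\mapsto P(\varphi\circ\psi)$, for every invertible germ $\psi:(\C,0)\to(\C,0)$.

We evaluate such a family on homogeneous lifts
\[
y=y_0+y_1t+\dots+y_kt^k,\qquad y_j\in\C^4,\quad \tilde F(y_0)\neq0,
\]
so that $P(\tilde F,uy)=u(0)^{-\delta}P(\tilde F,y)$ for every unit $u(t)$. On the chart $Z_i\neq0$, logarithmic forms are generated by the $d(Z_a/Z_i)$ and by $d\log(\tilde F/Z_i^d)$. Hence
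\begin{equation}\label{local}
P(\tilde F,y)=Z_i(y_0)^{-\delta}\,R_i\Big(\frac{y_0}{Z_i(y_0)},\dots,\frac{y_k}{Z_i(y_0)},\ell_1,\dots,\ell_k\Big),
\end{equation}
where $\tilde F(y)/\tilde F(y_0)=1+\ell_1t+\ell_2t^2+\cdots$. Here $R_i$ is a polynomial with coefficients regular in $\tilde F$. It has weight at most $m$ when $y_j$ and $\ell_j$ are given weight $j$.

\subsection*{Slopes along an entire curve}

Let $f=[x_0:\dots:x_3]$ be a Zariski dense entire curve and write $T=T_f$. Since $f$ is transcendental, $\log r=o(T(r))$. Let $K$ be the field generated over $\C$ by the functions $x_i/x_0$ and all their derivatives. By Borel's lemma, the set $\mathcal R$ of radii with $T(r+1/T(r))\leq2T(r)$ has a complement of finite measure. The logarithmic derivative lemma with two radii, applied repeatedly between $r$ and $r+1/T(r)$, gives for every $h\in K^*$
\[
T(r,h)=O(T(r)),\qquad m(r,h'/h)=o(T(r))\qquad(r\in\mathcal R).
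\]
A nonnegative function on $\C$ will be called \emph{small} if the mean of its $\log^+$ on $|z|=r$ is $o(T(r))$ for $r\in\mathcal R$. All the functions $|h^{(l)}/h|$ with $h\in K^*$ are small.

Fix a sequence in $\mathcal R$ tending to infinity. Limits will be taken along a nonprincipal ultrafilter on this sequence. Put
\[
\theta=\lim N^{[1]}_f(r,X)/T(r).
\]

A \emph{model} is a smooth projective variety $Y$ with a morphism to $\PP^3$ and with $\C(\PP^3)\subset\C(Y)\subset K$. The curve $f$ lifts to a Zariski dense curve $g$ in $Y$. For a line bundle $\cL$ on $Y$, put
\[
\deg\cL=\lim T_{g,\cL}(r)/T(r).
\]
By the first main theorem, effective divisors have nonnegative degree. Thus $\deg$ is intersection with a movable curve class on $Y$. It is compatible with pullback to larger models, and $\deg\cO(1)=1$.

In the rest of this section and in Section 3, a \emph{bundle} is a vector bundle on some model, identified with its pullbacks to larger models. Its slope is its degree divided by its rank. Every $K$-subspace of its generic fiber defines a subbundle on a large enough model. Let $\mu_{\max}(\cE)$ be the supremum of the slopes of all these nonzero subbundles, and put $\mu_{\min}(\cE)=-\mu_{\max}(\cE^*)$. Norms are taken with respect to smooth metrics on a model.

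\begin{lemma}\label{slopes}
\begin{enumerate}
\item[(a)] Every bundle has a Harder--Narasimhan filtration.
\item[(b)] $\mu_{\max}(\cE\otimes\cF)=\mu_{\max}(\cE)+\mu_{\max}(\cF)$.
\item[(c)] Let $s$ be a nonzero rational section of $\cE$. Suppose that its pullback to $\C$ has small norm, and that the poles of this pullback have counting function $N(r)$. Then $\mu_{\max}(\cE)\geq-\lim N(r)/T(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\cE$ embeds in a sum of line bundles, $\mu_{\max}(\cE)$ is finite. It suffices to show that it is attained, as the usual construction then applies. Subbundles satisfy
\[
\deg U+\deg U'\leq\deg(U+U')+\deg(U\cap U').
\]
Hence, if $U$ and $U'$ have slopes close to $\mu_{\max}$, so does $U+U'$. Consider the largest rank in which the slopes approach $\mu_{\max}$. All subbundles of this rank with slope close enough to $\mu_{\max}$ must coincide, so the supremum is attained.

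(b) On a fixed smooth projective variety, the maximal slope with respect to a movable class is additive under tensor products \cite[Theorem 4.2]{GKP}. Our $\mu_{\max}$ is the increasing limit of these maximal slopes over all models.

(c) Apply Jensen's formula to $s$, viewed as a section of the line subbundle which it spans.
\end{proof}

\section{Logarithmic vector fields}

From now on $k=36$ and $d\geq36$. We keep the curve $f$ of the previous section. For a local reduced representation $x$ of $f$, put $x_z(t)=x(z+t)$ and
\[
\cJ_z=\{(\tilde F,y):\ \tilde F(y)\equiv F(x_z)\bmod t^{k+1}\}.
\]
Since $dF$ does not vanish on $\C^4\setminus\{0\}$, this variety is smooth at $(F,x_z)$, with tangent space
\[
\cT_z=\{(G,\xi)\in V_d\times(\C[t]/t^{k+1})^4:\ G(x_z)+dF_{x_z}(\xi)\equiv0\bmod t^{k+1}\}.
\]
Let $\cT_z^j$ be the subspace where $G=0$ and $t^j$ divides $\xi$. Then $\cT^{k+1}_z=0$ and $\cT_z/\cT_z^0=V_d$. A solution of the equation modulo $t^{j+1}$ determines an element of $\cT_z/\cT_z^{j+1}$.

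Our tangent vectors are built from forms having contact of order exactly $j$ with $f$. For $0\leq j<N_c$, let $\cV_j\subset V_c\otimes\cO$ be the subbundle of forms $\phi$, with coefficients in $K$, such that $\phi_z(x(z+t))=O(t^j)$. The coefficient of $t^j$ defines a rational map of bundles $\ev_j:\cV_j\dashrightarrow\cO(c)$. Its pullback to $\C$ is holomorphic. Its norm is small, as one sees by using at $z$ the representation $x/x_i$ with $|x_i(z)|$ maximal.

\begin{lemma}\label{aux}
Put $\beta=jc/(N_c-j)$. There is a subbundle $\cA\subset\cV_j$ with $\mu_{\min}(\cA)\geq-\beta$ on which $\ev_j$ is not zero.
\end{lemma}

\begin{proof}
By Zariski density, the Wronskian of a basis of $V_c$ along $f$ is not zero. So $\cV_j$ has rank $N_c-j$. Lemma \ref{slopes}(c), applied to $\ev_i$, gives $\deg(\cV_i/\cV_{i+1})\leq c$. Hence $\deg\cV_j\geq-jc$, and the first step $\cA$ of the Harder--Narasimhan filtration of $\cV_j$ satisfies $\mu_{\min}(\cA)\geq-\beta$.

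Suppose that $\ev_j$ vanishes on $\cA$. Write $\phi'$ for the form obtained by differentiating the coefficients of $\phi$. The identity
\[
\phi'_z(x(z+t))=(\partial_z-\partial_t)\big[\phi_z(x(z+t))\big]
\]
shows that $\phi\mapsto\phi'$ induces a $K$-linear map $\cA\dashrightarrow\cV_j/\cA$. This map is the derivative of the curve defined by $\cA$ in the Grassmannian. It is therefore holomorphic on $\C$. Its norm is bounded in terms of logarithmic derivatives of ratios of Pl\"ucker coordinates, so it is small. Since $\mu_{\max}(\cV_j/\cA)<\mu_{\min}(\cA)$, the map is zero by Lemma \ref{slopes}(b) and (c). Then $\cA$ is a constant nonzero space of forms vanishing on $f(\C)$, which contradicts Zariski density.
\end{proof}

For $0\leq j\leq36$, let $c$ be the least integer $\geq2$ with $j\leq\binom{c+2}{2}$. Then
\begin{equation}\label{num}
c\leq7,\qquad\beta\leq3,\qquad c+\beta\leq5+\tfrac{4}{27}j .
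\end{equation}
Indeed, $\beta\leq3$ is equivalent to $j\leq\binom{c+2}{2}$. Also $c+\beta=cN_c/(N_c-j)$ is convex in $j$, so the last inequality needs to be checked only at the ends of each range:
\[
\begin{array}{c|cccccc}
c&2&3&4&5&6&7\\ \hline
j&0,\ 6&7,\ 10&11,\ 15&16,\ 21&22,\ 28&29,\ 36\\
c+\beta&2,\ 5&\frac{60}{13},\ 6&\frac{35}{6},\ 7&7,\ 8&\frac{252}{31},\ 9&\frac{120}{13},\ 10
\end{array}
\]
Let $\mathcal N$ be the kernel of $dF:\cO(1)^4\to\cO(d)$. It has rank $3$ and degree $4-d$.

\begin{lemma}\label{fields}
For $0\leq j\leq36$ there are a bundle $\cE_j\supset\mathcal N$ and a morphism $(G,\xi):\cE_j\to(V_d\otimes\cO)\oplus\cO(1)^4$ with the following properties.
\begin{enumerate}
\item[(a)] The pair $(G,t^j\xi)$ defines a map $\cE_{j,z}\to\cT_z/\cT_z^{j+1}$, which sends $\mathcal N_z$ onto $\cT_z^j/\cT_z^{j+1}$.
\item[(b)] $\cE_j$ has a filtration by subbundles whose quotients satisfy $\mu_{\min}\geq-4$, with the possible exception of the last quotient. If this one is exceptional, it is a line bundle of degree at least $-4-\frac4{27}j$, and $\mathcal N$ maps to it nontrivially.
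\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cA$ from Lemma \ref{aux}. Let $\cA'\subset\cA$ be the kernel of $\ev_j$, and put $\cL=\cA/\cA'$. Then $-\beta\leq\deg\cL\leq c$. On a large enough model, the divisor of $\ev_j:\cL\dashrightarrow\cO(c)$ is $\Delta-\Delta'$, with $\Delta$ and $\Delta'$ effective and disjoint. Since $\ev_j$ is holomorphic on $\C$ and has small norm, the first main theorem gives $\deg\Delta'=0$. Thus $\deg\Delta\leq c+\beta$.

Let $\Lambda\subset\cO(1)^4$ be the inverse image of the subsheaf $\cO(d)(-\Delta)$ under $dF$. It is locally free, and $\ev_j^{-1}\circ dF$ is a morphism $\Lambda\to\cL(d-c)$. Evaluation of forms of degree $d-c$ gives a surjection $\cA\otimes V_{d-c}\to\cL(d-c)$. Define
\[
\cE_j=\ker\big((\cA\otimes V_{d-c})\oplus\Lambda\to\cL(d-c)\big).
\]
Let $G$ be given by multiplication of forms on the first summand, and $\xi$ by the second summand. Then $G(x_z)\equiv-t^jdF_{x(z)}(\xi)$ modulo $t^{j+1}$. Moreover $0\oplus\mathcal N\subset\cE_j$. This proves (a).

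Put $\mathcal M=\ker(V_{d-c}\otimes\cO\to\cO(d-c))$. The bundle $\cE_j$ has a filtration with successive quotients
\[
\cA\otimes\mathcal M,\qquad\cA'(d-c),\qquad\Lambda .
\]
The bundle $\mathcal M(1)$ is globally generated, so $\mu_{\min}(\cA\otimes\mathcal M)\geq-\beta-1\geq-4$. A quotient of $\cA'$ of rank $i$ has degree at least $-(i+1)\beta-c$. Hence $\mu_{\min}(\cA'(d-c))\geq d-2c-2\beta>0$.

A subbundle of $\Lambda$ has degree at most its rank, and $\deg\Lambda\geq4-c-\beta$. So a quotient of $\Lambda$ of rank $i$ has degree at least $i-c-\beta\geq i-10$. Its slope is therefore at least $-4$ if $i\geq2$. Consequently either $\mu_{\min}(\Lambda)\geq-4$, or the Harder--Narasimhan filtration gives a subbundle $\Lambda'$ of rank $3$ with $\mu_{\min}(\Lambda')\geq-4$. In the latter case (\ref{num}) gives
\[
\deg(\Lambda/\Lambda')\geq1-c-\beta\geq-4-\tfrac4{27}j .
\]
Finally $\mathcal N\neq\Lambda'$, because $\deg\mathcal N=4-d<-12$.
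\end{proof}

\begin{proposition}\label{mult}
Let $P$ be a deformable section of $\bigoplus_{m'\leq m}E_{36,m'}(-\delta)$. For $z\notin f^{-1}(X)$, regard $P$ as a polynomial on the space of $36$-jets centered at $f(z)$, and let $n(z)$ be its multiplicity at the jet of $t\mapsto f(z+t)$. Then
\[
\delta\leq4n(z)+\Big(\frac4{27}+\theta\Big)m .
\]
\end{proposition}

\begin{proof}
Let $n$ be the multiplicity of $P|_{\cJ_z}$ at $(F,x_z)$ for general $z$. Every jet centered at $f(z)$ has a unique lift $y$ with $y_0=x(z)$ and $(F,y)\in\cJ_z$. Hence $n\leq n(z)$. We may assume that $n$ is finite. Let $\sigma_z\in S^n\cT_z^*$ be the leading term of the Taylor expansion of $P$.

\emph{Step 1: the leading term in coordinates.} Choose $i$ and $h$ such that $Z_i$ and $\partial_hF$ do not vanish at $x(z)$. As coordinates on $\cJ_z$ take $\tilde F$ and the components of $y_0,\dots,y_k$ of index different from $h$. The partial derivatives of the remaining components are polynomials in $\tilde F$, $y$ and $1/\partial_h\tilde F(y_0)$. The numbers $\ell_j$ in (\ref{local}) are constant on $\cJ_z$, with values
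\[
\ell_j(z)=\frac{(F\circ x)^{(j)}(z)}{j!\,F(x(z))}.
\]
It follows that:
\begin{itemize}
\item[(i)] the coefficients of $\sigma_z$ are fixed polynomials in the coefficients of $x_z$, in $1/x_i(z)$, in $1/\partial_hF(x(z))$ and in the $\ell_j(z)$, of weight at most $m$ in the $\ell_j(z)$.
\end{itemize}
For $j\geq1$, the component of $y_j$ of index $h$ is a polynomial of weight at most $j$ in the other components of $y_1,\dots,y_j$, with coefficients depending on $(\tilde F,y_0)$. So $P|_{\cJ_z}$ has weight at most $m$, and this is preserved by a translation of the coordinates. Therefore:
\begin{itemize}
\item[(ii)] $\sigma_z$ has weight at most $m$, when $G$ has weight $0$ and the coefficient of $t^j$ in $\xi$ has weight $j$.
\end{itemize}

\emph{Step 2: a section of a tensor bundle.} List the quotients of the filtration of $\cE_{36}$ in order, starting with the subbundle. Continue with those of $\cE_{35},\dots,\cE_0$, and finish with $V_d\otimes\cO$. Call this list $\cQ_1,\dots,\cQ_b$.

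If $\cQ_l$ comes from $\cE_j$, choose a linear map $\iota_l:\cQ_{l,z}\to\cT_z$ as follows: lift $\cQ_{l,z}$ to the corresponding step of the filtration of $\cE_{j,z}$, map to $\cT_z/\cT_z^{j+1}$, and lift to $\cT_z$. For $\iota_b$ choose a lift of $V_d=\cT_z/\cT_z^0$. By Lemma \ref{fields}(a), the images coming from $\cE_{36},\dots,\cE_j$ span a space containing $\cT_z^j$. Thus all the images together span $\cT_z$, and each $\iota_l$ is well defined modulo the images of the preceding maps.

Consider the nonzero polynomial $\sigma_z(\iota_1q_1+\dots+\iota_bq_b)$. Let $(n_1,\dots,n_b)$ be the lexicographically largest multidegree which occurs for general $z$, and let $\sigma^*$ be the corresponding component. Then $\sum n_l=n$.

Changing the lifts adds to each $q_l$ a linear function of $q_{l+1},\dots,q_b$. This only produces terms of smaller multidegree, so $\sigma^*$ does not depend on the lifts. Replacing $x$ by $ux$ transforms $\cJ_z$ by $y\mapsto u(z+t)y$. This multiplies $P$ by $u(z)^{-\delta}$ and is compatible with the maps of Lemma \ref{fields}(a). Computing with $x/x_0$, and with lifts defined over $K$, we see that $\sigma^*$ is a nonzero rational section of
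\[
S^{n_1}\cQ_1^*\otimes\dots\otimes S^{n_b}\cQ_b^*\otimes\cO(-\delta).
\]

\emph{Step 3: poles and growth.} Near any point of $\C$ the lifts can be chosen holomorphic. The function $\ell_j$ has poles only on $f^{-1}(X)$, of order at most $j$. By (i), $\sigma^*$ has poles only on $f^{-1}(X)$, of order at most $m$.

To bound $\|\sigma^*(z)\|$, use the representation $x/x_i$ with $|x_i(z)|$ maximal, and choose $h$ with $|\partial_hF(x(z))|$ maximal. The denominators in (i) are then bounded below, because $X$ is smooth. The other quantities in (i) are bounded by $1$ or by finitely many functions $|w^{(l)}/w|$ with $w\in K^*$. Use orthogonal lifts in $\cE_j$, and lift to $\cT_z$ by correcting only the component of index $h$. The maps $\iota_l$ are then bounded in our coordinates. Hence $\|\sigma^*\|$ is small, and Lemma \ref{slopes} gives
\begin{equation}\label{cost}
\delta\leq m\theta-\sum_l n_l\,\mu_{\min}(\cQ_l).
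\end{equation}

\emph{Step 4: the exceptional quotients.} Let $a_j$ be the exponent $n_l$ of the exceptional quotient of $\cE_j$, and put $a_j=0$ if there is none. At a general point this quotient can be lifted to $\mathcal N_z$. Its map $\iota_l$ can therefore be chosen with values in $\cT_z^j$. Now (ii) gives $\sum ja_j\leq m$. By Lemma \ref{fields}(b), the right-hand side of (\ref{cost}) is at most
\[
m\theta+4n+\frac4{27}\sum_jja_j\leq m\theta+4n+\frac4{27}m .\qedhere
\]
\end{proof}

\section{Logarithmic jet differentials}

Let $L$ be a large multiple of $4$, and put
\begin{equation}\label{param}
m=108L,\qquad\delta=\tfrac74(d-4)L .
\end{equation}
The aim of this section is the following result.

\begin{proposition}\label{exist}
For each $d\geq36$ one can choose $L$ with the following property. For every smooth surface $X$ of degree $d$ and every Zariski dense entire curve $f$ in $\PP^3$, there are a section $P$ of $E_{36,m}(-\delta)$, a point $z\notin f^{-1}(X)$ and an invertible germ $\psi$ such that $P$, as a polynomial on the jets centered at $f(z)$, has multiplicity at most $\frac{39}4L$ at the jet of $t\mapsto f(z+\psi(t))$.
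\end{proposition}

We first compute the cohomology of the Schur powers $\Gamma^\lambda\Omega$. We write $\ind A$ for the number of negative eigenvalues of a Hermitian matrix $A$.

\begin{lemma}\label{coh}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a partition with $|\lambda|\leq m$. Let $A_\lambda$ be the diagonal matrix with entries $\lambda_i-(|\lambda|+\delta)/(d-1)$, and put
\[
b_q(\lambda)=\tfrac16(d-1)^3\,|\det A_\lambda|\,\mathbf 1_{\ind A_\lambda=q}.
\]
Then
\[
h^q(\Gamma^\lambda\Omega(-\delta))=\dim\Gamma^\lambda\cdot(b_q(\lambda)+O(L^2)),
\]
and every subsheaf $\cF\subset\Gamma^\lambda\Omega(-\delta)$ satisfies
\[
h^0(\cF)\leq\rk\cF\cdot(b_0(\lambda)+O(L^2)).
\]
The implied constants depend only on $d$.
\end{lemma}

\begin{proof}
The partial derivatives of $F$ define a finite morphism $\gamma:\PP^3\to\PP^3$ of degree $(d-1)^3$. The exact sequence
\[
0\to\cO(-d)\to\cO(-1)^4\to\Omega\to0
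\]
shows that $\Omega(1)=\gamma^*Q$, where $Q=\cO^4/\cO(-1)$. The polynomial ring is free over $\C[\partial_0F,\dots,\partial_3F]$, with generators of degree at most $4(d-2)$. Hence $\gamma_*(\Gamma^\lambda\Omega(-\delta))$ is a sum of $(d-1)^3$ bundles $\Gamma^\lambda Q(-j)$ with
\[
0\leq j-\frac{|\lambda|+\delta}{d-1}<4 .
\]
By Bott's theorem, $\Gamma^\lambda Q(-j)$ has cohomology only in the degree equal to the number of negative factors of $\prod_{i=1}^3(\lambda_i+4-i-j)$. The dimension of this cohomology is $\frac16\dim\Gamma^\lambda$ times the absolute value of the product. This gives the first assertion.

For the second, filter $\gamma_*\cF$ by means of the direct sum. It then suffices to show that a subsheaf of $\Gamma^\lambda Q(-j)$ cannot have a larger ratio $h^0/\rk$ than the whole bundle. Since
\[
h^0(\cF_1)+h^0(\cF_2)\leq h^0(\cF_1+\cF_2)+h^0(\cF_1\cap\cF_2),
\]
there is a unique largest saturated subsheaf maximizing this ratio. It is invariant under $SL_4$. As $\Gamma^\lambda Q(-j)$ is an irreducible homogeneous bundle, this subsheaf is the whole bundle.
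\end{proof}

Let $W$ be the representation of $GL_3$ which gives the bundle (\ref{gr}). Decompose it into irreducible summands $\Gamma^\lambda$, and take a basis of weight vectors in each summand. Choosing one of these $\dim W$ vectors uniformly gives a random highest weight $\lambda$ and a random torus weight $w=(w_1,w_2,w_3)$.

On the other hand, let $g_1,\dots,g_{36}\in\C^3$ be uniformly distributed on the sphere $\sum|g_j|^2=108$, and put
\[
M=\sum_{j=1}^{36}\frac1j\,g_jg_j^*,\qquad\tau=\tr M,\qquad\vartheta=M_{22}+M_{33}.
\]

\begin{lemma}\label{law}
As $L\to\infty$, the pair $(\lambda/L,w/L)$ converges in law to the pair formed by the ordered spectrum and the diagonal of $M$.
\end{lemma}

\begin{proof}
The weight $w$ has the same law as the torus weight of a random monomial of weight $m$ in the $\eta_{ij}$. The numbers $|g_{ij}|^2$ are uniformly distributed on a simplex. Riemann sums therefore show that $w/L$ converges in law to the diagonal of $M$.

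If $\lambda/L$ tends to $\lambda^\circ$, then the rescaled weight distribution of $\Gamma^\lambda$ tends to the law of the diagonal of $U\operatorname{diag}(\lambda^\circ)U^*$, with $U$ Haar unitary \cite{He}. So every limit of our pair is the spectrum and the diagonal of a unitarily invariant random Hermitian matrix. The law of such a matrix is determined by the law of its diagonal, as one sees by taking the Fourier transform. It is thus the law of $M$.
\end{proof}

With $\kappa=1/(d-1)$ and $M'=M-\frac74I$, the limit of $A_\lambda/L$ has the same spectrum as
\[
A=M'-\kappa\,(\tr M')\,I .
\]
Below, $\E[Y;B]$ denotes the expectation of $Y\mathbf 1_B$.

\begin{lemma}\label{morse}
For $0<\kappa\leq1/35$,
\[
\E[\det A;\ \ind A\leq1]>\E[\det A;\ \ind A=0,\ \vartheta>\tfrac{39}4].
\]
\end{lemma}

\begin{proof}
We shall prove the three estimates
\begin{gather}
\Prob(\vartheta>\tfrac{39}4)<0.176<(0.42)^2,\label{e1}\\
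\E[\det A;\ \ind A=2]<0.025,\label{e2}\\
\E\det A-0.42\,\big(\E(\det A)^2\big)^{1/2}>0.07.\label{e3}
\end{gather}
They imply the lemma. Indeed, its left-hand side is at least $\E\det A-0.025$ by (\ref{e2}). Its right-hand side is at most $0.42\,(\E(\det A)^2)^{1/2}$ by (\ref{e1}) and the Cauchy--Schwarz inequality.

Let $\widehat M$ be defined like $M$, but with independent standard complex Gaussian vectors $g_j$. Then $\widehat M=\rho M$, where $\rho$ is independent of $M$ and $108\rho$ has the Gamma law of parameter $108$. With $p_r=\sum_{j\leq36}j^{-r}$, we have for $Z$ near $0$
\begin{equation}\label{laplace}
\E\exp\tr(Z\widehat M)=\prod_{j=1}^{36}\det(I-Z/j)^{-1}=\exp\sum_{r\geq1}\frac{p_r}r\tr Z^r .
\end{equation}
The first equality holds for all Hermitian $Z<I$.

\medskip
\emph{Proof of (\ref{e1}).} Let $H_j$ be the harmonic numbers, with $H_0=0$, and put $C_j=1-2j(H_{36-j}-H_{j-1})$. The Laplace transform of $\rho\vartheta$ is $\prod_j(1-s/j)^{-2}$. Partial fractions give
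\[
\Prob(\rho\vartheta>u)=\sum_{j=1}^{36}\binom{36}j^2(C_j+ju)\exp(-ju).
\]
We have $\E(1-v/(108\rho))_+^{107}=\exp(-v)$. Using this identity, its derivative in $v$, and the uniqueness of the Mellin transform, we obtain
\[
\Prob(\vartheta>u)=\sum_{j=1}^{36}\binom{36}j^2\Big(1-\frac{ju}{108}\Big)_+^{106}
\Big(C_j\Big(1-\frac{ju}{108}\Big)+\frac{107}{108}ju\Big).
\]
For $u=39/4$ the first two terms are less than $0.1729$ and $0.0027$. The sum of the others is less than $10^{-5}$.

\medskip
\emph{Proof of (\ref{e2}).} Write $A=M-sI$, so that $0<s\leq\max(\frac74,\frac85+\frac\tau{35})$. Let $l_1\geq l_2\geq l_3\geq0$ be the eigenvalues of $M$. Since $v\leq\frac17\exp(7v-1)$ for all $v$, on the event $\ind A=2$ we have
\[
\det A\leq\tfrac1{49}\,\tau\exp\big(14s-7(l_2+l_3)-2\big).
\]
Given the eigenvalues, unitary invariance shows that $\vartheta\leq l_2+l_3+\tau v$, where $v$ has density $2v$ on $[0,1]$. Here $1-v$ is the squared modulus of the first coordinate of a unit eigenvector for $l_1$. Therefore
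\[
\E[\exp(-7\vartheta)\mid l]\geq\exp(-7(l_2+l_3))\int_0^12v(1-v)^{7\tau}dv
=\frac{2\exp(-7(l_2+l_3))}{(7\tau+1)(7\tau+2)}.
\]
It follows that
\[
\E[\det A;\ \ind A=2]\leq\tfrac12\,\E\big[(\tau+\tfrac17)^3\exp(14s-7\vartheta-2)\big].
\]
For $\tau\geq0$ we have $(\tau+\frac17)^3\leq33\exp(0.35\tau)$ and $(\tau+\frac17)^3\leq3.6\exp(0.75\tau)$. Together with the bound on $s$, these give
\[
(\tau+\tfrac17)^3\exp(14s)\leq33\exp(22.4+0.75\tau).
\]
Our expectation is thus at most $16.5\exp(20.4)\,\E\exp(\frac34M_{11}-6\vartheta)$. Since $\E\rho=1$, Jensen's inequality allows us to replace $M$ by $\widehat M$. By (\ref{laplace}) the result is
\[
16.5\exp(20.4)\binom{42}6^{-2}\prod_{j=1}^{36}\frac j{j-3/4}.
\]
The last product is less than $54$, and the whole expression is less than $0.024$.

\medskip
\emph{Proof of (\ref{e3}).} Let $e_i$ and $s_\nu$ be the elementary symmetric functions and the Schur functions. Evaluate them on the eigenvalues of $M'$, and put
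\[
Y_1=e_3=s_{111},\quad Y_2=e_1e_2=s_{21}+s_{111},\quad Y_3=e_1^3=s_3+2s_{21}+s_{111}.
\]
Then
\[
\det A=Y_1-\kappa Y_2+(\kappa^2-\kappa^3)Y_3 .
\]
The moments of the $Y_i$ are rational numbers, computed as follows. The Gaussian formula of \cite{HSS} reads
\[
\E s_\nu(\widehat M)=s_\nu(1,\tfrac12,\dots,\tfrac1{36})\prod_{(i,j)\in\nu}(3+j-i).
\]
Write its right-hand side as a polynomial in the power sums $p_r$. By (\ref{laplace}), subtracting $\frac74I$ amounts to replacing $p_1$ by $p_1-\frac74$. Passing from $\widehat M$ to $M$ multiplies a homogeneous moment of degree $i$ by
\[
\rho_i=\frac{108^i}{108\cdot109\cdots(107+i)}.
\]
So we obtain $\E s_\nu(M')$ by the following substitution. In each monomial $p_1^lp_{r_1}p_{r_2}\cdots$ with $r_i\geq2$ and $\sum r_i=b$, replace $p_1^l$ by
\[
q_{l,b}=\sum_{i=0}^l\binom li\rho_{b+i}\,p_1^i\big(-\tfrac74\big)^{l-i}.
\]
We give the values in rounded form. The power sums $p_1,\dots,p_6$ are
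\[
4.174559,\quad1.617539,\quad1.201682,\quad1.082316,\quad1.036928,\quad1.017343,
\]
and
\[
\begin{array}{lll}
q_{3,0}=13.11409,&q_{1,2}=2.327111,&q_{0,3}=0.972811,\\
q_{6,0}=132.7791,&q_{4,2}=25.45452,&q_{3,3}=11.04508,\\
q_{2,4}=4.765107,&q_{1,5}=2.044338,&q_{0,6}=0.872329.
\end{array}
\]
This gives
\[
\begin{array}{c|ccccc}
\nu&3&21&111&6&51\\
\E s_\nu(M')&267.447&95.561&4.1595&96272&29778\\ \hline
\nu&42&411&33&321&222\\
\E s_\nu(M')&9429.1&1541.1&2243.0&633.57&38.64
\end{array}
\]
By Pieri's rule, $(\E Y_i)=(4.1595,\ 99.720,\ 462.73)$ and
\[
(\E Y_iY_j)=\begin{pmatrix}38.64&672.21&2846.9\\672.21&15824.8&73900\\2846.9&73900&366981\end{pmatrix}.
\]

Put $Y=Y_1-uY_2+vY_3$. The function $\E Y-0.42\,(\E Y^2)^{1/2}$ is concave in $(u,v)$. The convex arc $(\kappa,\kappa^2-\kappa^3)$, for $0\leq\kappa\leq1/35$, lies in the triangle whose vertices are listed below.
\[
\begin{array}{c|ccc}
(u,v)&(0,0)&(\frac1{70},0)&(\frac1{35},\frac{34}{35^3})\\[2pt] \hline
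\E Y&>4.15&>2.73&>1.676\\
\E Y^2&<38.7&<22.7&<14.56
\end{array}
\]
At each vertex the function exceeds $0.07$. This proves (\ref{e3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Suppose that the conclusion fails for some $X$ and $f$. Let $z$ be such that $f(z)\notin X$ and $f'(z)\neq0$. Choose local coordinates centered at $f(z)$ in which $f'(z)=(1,0,0)$, and use their differentials as a frame of $\Omega$.

Let $P$ be a nonzero section with initial form $P_q$, of degree $q$. As $\varepsilon\to0$, the polynomial $\varepsilon^{-q}P(\varepsilon\eta)$ tends to $P_q(\eta)$. The jet of $f(z+\varepsilon\psi(t))$, divided by $\varepsilon$, tends to the jet of $(\psi,0,0)$. By upper semicontinuity of the multiplicity, $P_q$ has multiplicity greater than $\frac{39}4L$ at all these limits. They are dense in the subspace $\{\eta_{2j}=\eta_{3j}=0\text{ for all }j\}$. So at $f(z)$ every monomial of $P_q$ has torus weight satisfying $w_2+w_3>\frac{39}4L$.

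For each summand $\Gamma^\lambda$ of $W$, let $\Gamma^\lambda_>$ be the sum of the weight spaces satisfying this inequality. Let $\cF_\lambda\subset\Gamma^\lambda\Omega(-\delta)$ be the subsheaf generated by the components in this summand of all initial forms. The points $f(z)$ considered above are Zariski dense, so $\rk\cF_\lambda\leq\dim\Gamma^\lambda_>$. The filtration by degree gives
\[
\sum_\lambda(h^0-h^1)(\Gamma^\lambda\Omega(-\delta))\leq h^0(E_{36,m}(-\delta))\leq\sum_\lambda h^0(\cF_\lambda),
\]
where the summands are counted with their multiplicities. By Lemma \ref{coh},
\[
\sum_\lambda\dim\Gamma^\lambda\,(b_0(\lambda)-b_1(\lambda))\leq\sum_\lambda\dim\Gamma^\lambda_>\,b_0(\lambda)+O(L^2\dim W).
\]
This inequality involves neither $X$ nor $f$. Divide it by $\frac16(d-1)^3L^3\dim W$ and let $L\to\infty$. The functions $\det A\cdot\mathbf 1_{\ind A=q}$ are continuous and $\vartheta$ has no atoms. By Lemma \ref{law}, the two sides therefore tend to the two sides of the inequality in Lemma \ref{morse}. This is a contradiction once $L$ is large enough in terms of $d$.
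\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $d\geq36$. Choose $L$ by Proposition \ref{exist}, and define $m$ and $\delta$ by (\ref{param}). Let $U_d$ be the set of smooth surfaces for which $h^0(E_{36,m}(-\delta))$ is minimal. It is a nonempty Zariski open set. By Grauert's theorem, for $X\in U_d$ every section of $E_{36,m}(-\delta)$ is deformable.

Let $X\in U_d$ and let $f$ be a Zariski dense entire curve. Take $P$, $z$ and $\psi$ from Proposition \ref{exist}. The jet differential $\varphi\mapsto P(\varphi\circ\psi)$ is deformable and has weight at most $m$. Its multiplicity at the jet of $f(z+t)$ is at most $\frac{39}4L$. Proposition \ref{mult} gives
\[
\tfrac74(d-4)L\leq39L+16L+108L\,\theta,
\]
that is,
\[
\theta\geq\frac{7d-248}{432}.
\]
This holds for every sequence of radii in $\mathcal R$ tending to infinity, which proves the inequality of the theorem. For $d\geq36$ the right-hand side is positive, so $f$ meets $X$. \qed

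\begin{proof}[Proof of Corollary \ref{cor}]
Let $f$ be an entire curve in $\PP^3\setminus X$, and let $Y$ be its Zariski closure. By Theorem \ref{main}, $\dim Y\leq2$. For very general $X$ of degree at least $7$, Pacienza and Rousseau \cite[Corollary 3]{PR} proved that the logarithmic canonical bundle of any log resolution of $(Y,Y\cap X)$ is big. The curve $f$ lifts to a Zariski dense entire curve in this resolution which omits the boundary. If $\dim Y=1$, this contradicts Picard's theorem. If $\dim Y=2$, it contradicts \cite[Theorem 1.2]{GHX2}, according to which entire curves in a surface of log general type are algebraically degenerate.

The surface $X$ itself contains no entire curve, since a very general surface of degree at least $18$ is hyperbolic \cite{Pa}. By Green's theorem \cite{Gr}, if neither a smooth hypersurface nor its complement contains an entire curve, then the complement is hyperbolic and hyperbolically embedded.
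\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Brotbek, Y. Deng, \emph{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree}, Geom. Funct. Anal. 29 (2019).

\bibitem{Da} L. Darondeau, \emph{On the logarithmic Green--Griffiths conjecture}, Int. Math. Res. Not. (2016).

\bibitem{De} J.-P. Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011).

\bibitem{DL} G. Dethloff, S. Lu, \emph{Logarithmic jet bundles and applications}, Osaka J. Math. 38 (2001).

\bibitem{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem{Gr} M. Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\PP_n$, and related results}, Proc. Amer. Math. Soc. 66 (1977).

\bibitem{GHX1} B. Guo, L. Hou, S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

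\bibitem{GHX2} B. Guo, L. Hou, S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem{GHX3} B. Guo, L. Hou, S.-Y. Xie, \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem{HSS} P. Hanlon, R. Stanley, J. Stembridge, \emph{Some combinatorial aspects of the spectra of normally distributed random matrices}, Contemp. Math. 138 (1992).

\bibitem{He} G. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. 67 (1982).

\bibitem{HVX} D. T. Huynh, D.-V. Vu, S.-Y. Xie, \emph{Entire holomorphic curves into projective spaces intersecting a generic hypersurface of high degree}, Ann. Inst. Fourier 69 (2019).

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem{McQ} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES 87 (1998).

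\bibitem{NW} J. Noguchi, J. Winkelmann, \emph{Nevanlinna theory in several complex variables and Diophantine approximation}, Springer, 2014.

\bibitem{PR} G. Pacienza, E. Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. 611 (2007), arXiv:math/0603712.

\bibitem{Pa} M. P\u{a}un, \emph{Vector fields on the total space of hypersurfaces in the projective space and hyperbolicity}, Math. Ann. 340 (2008).

\bibitem{Ro} E. Rousseau, \emph{Weak analytic hyperbolicity of complements of generic surfaces of high degree in projective 3-space}, arXiv:math/0603715.

\bibitem{Siu} Y.-T. Siu, \emph{Hyperbolicity in complex geometry}, in The legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}

\end{document}
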